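\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\K}{\mathcal{K}}

\title[Convergence of the Inverse Scattering Series]
{A Short Proof of the Convergence and Stability of the
Inverse Scattering Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Moskow and Schotland on the
convergence of the inverse scattering series for diffuse waves. The argument
rests on one linear inequality for a weighted sum of the norms of the
coefficients. Their stability and error estimates follow from the same
inequality, with explicit constants.
\end{abstract}

\maketitle

\section{Introduction}

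In optical tomography one seeks the absorption of a strongly scattering medium
from light measured at its surface. The data are given by a power series in the
absorption, the Born series. Formal reversion of this series yields a direct
reconstruction formula, called the inverse scattering series or inverse Born
series. Moskow and Schotland~\cite{MS} proved that it converges under explicit
smallness conditions, and they estimated its stability and approximation error.

Our purpose is to prove these results by a shorter route. The argument
of~\cite{MS} bounds the coefficients of the series one at a time. It counts
ordered partitions, applies the binomial theorem, solves the resulting recursion
by a product, and estimates the logarithm of that product. We instead sum over
the orders before estimating. With the right weight, the sum $S$ obeys
$S\le R+qS$, where $R$ is the radius in the theorem and $q<1$ is exactly its
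hypothesis on the regularized inverse. This inequality, (\ref{key}) below,
replaces all four steps.

Series inversion in scattering theory goes back to Jost and Kohn~\cite{JK}, and
was brought to optical tomography by Markel, O'Sullivan and
Schotland~\cite{MOS}. The proof in~\cite{MS} was carried over to Banach spaces by
Bardsley and Guevara Vasquez~\cite{BG}, and is also followed in the lecture
notes~\cite{Mnotes}. Hoskins and Schotland~\cite{HS}, building on~\cite{CGHS},
found a second approach, which is the one used in recent work such
as~\cite{MMS}. It needs no smallness of the regularized inverse, but it relies on
a theorem of Harris on Bloch radii in complex Banach spaces, and it concerns a
differently defined series. Our argument is a form of Cauchy's classical method of
majorants; see~\cite{B} for a recent account of that method applied to the
inversion of power series. What we add is the observation that, for the recursion
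of~\cite{MS}, the majorant inequality reduces to a linear one under precisely the
hypotheses made there.

Section~2 derives the required bound on the Born series from the inequalities of
H\"older and Minkowski. Section~3 proves the convergence theorem and deduces the
stability and error estimates. No result of~\cite{MS} is used. Section~4, on
which the main proofs do not depend, treats scalar waves and the series
of~\cite{HS}. Section~5 comments on the hypotheses.

\section{Forward Problem}

The setting is that of~\cite{MS}. A diffuse wave $u$ in a smooth bounded domain
$\Omega\subset\mathbb{R}^d$, $d\ge2$, is governed by the operator
$-\nabla^2+k^2(1+\eta)$ and the boundary condition
$u+\ell\,\partial u/\partial n=0$. Here $k>0$, $\ell\ge0$, and the absorption
$\eta$ is supported in a closed ball $B_a\subset\Omega$. Let $G(x,y)=G(y,x)$ be
the Green's function for $\eta=0$. A point source at $x_1\in\partial\Omega$
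produces the field
\begin{equation}\label{LS}
u(x)=G(x,x_1)-k^2\int_{B_a}G(x,y)\eta(y)u(y)\,dy ,
\end{equation}
and the scattering data are $\phi(x_1,x_2)=G(x_2,x_1)-u(x_2)$ for
$x_2\in\partial\Omega$. Iteration of (\ref{LS}) gives the Born series
\begin{equation}\label{born}
\phi=\sum_{j\ge1}K_j\eta^{\otimes j},
\end{equation}
where
\begin{multline}\label{Kj}
(K_jf_1\otimes\cdots\otimes f_j)(x_1,x_2)\\
=(-1)^{j+1}k^{2j}\int_{B_a^j}G(x_1,y_1)f_1(y_1)G(y_1,y_2)\cdots
f_j(y_j)G(y_j,x_2)\,dy .
\end{multline}

Fix $2\le p\le\infty$, let $1/p+1/p'=1$, and put $X=L^p(B_a)$ and
$Y=L^p(\partial\Omega\times\partial\Omega)$. Unmarked norms of functions are
those of $X$ or $Y$. Since operators will act only on elementary tensors, we
regard them as multilinear maps. Thus $\|A\|$ is the least constant for which
$\|Af_1\otimes\cdots\otimes f_m\|\le\|A\|\|f_1\|\cdots\|f_m\|$. The map
$A(A_1\otimes\cdots\otimes A_m)$ is obtained by inserting $A_1,\dots,A_m$ into
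the arguments of $A$, and its norm is at most $\|A\|\|A_1\|\cdots\|A_m\|$.

The constants of~\cite{MS} are
\begin{align*}
\mu_2&=k^2\sup_{x\in B_a}\|G(x,\cdot)\|_{L^2(B_a)},&
\nu_2&=k^2|B_a|^{1/2}\sup_{x\in B_a}\|G(x,\cdot)\|_{L^2(\partial\Omega)}^2,\\
\mu_\infty&=k^2\sup_{x\in B_a}\|G(x,\cdot)\|_{L^1(B_a)},&
\nu_\infty&=k^2|B_a|\sup_{x\in B_a}\|G(x,\cdot)\|_{L^\infty(\partial\Omega)}^2,
\end{align*}
together with $\mu_p=\mu_2^{2/p}\mu_\infty^{1-2/p}$ and
$\nu_p=\nu_2^{2/p}\nu_\infty^{1-2/p}$ for $2<p<\infty$. We take $\mu_p$ and
$\nu_p$ to be finite, since otherwise the hypotheses of~\cite{MS} cannot be met,
and we write
\[
R=\frac1{\mu_p+\nu_p}.
\]

We estimate $K_j$ directly for each $p$; similar calculations appear
in~\cite[Lemma~2.1]{Mrytov} and~\cite[Section~4]{HS}. H\"older's inequality gives
$\|g\|_{p'}\le\|g\|_2^{2/p}\|g\|_1^{1-2/p}$ and
$\|g\|_{p}\le\|g\|_2^{2/p}\|g\|_\infty^{1-2/p}$. Hence, for $x\in B_a$,
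\begin{equation}\label{holder}
k^2\|G(x,\cdot)\|_{L^{p'}(B_a)}\le\mu_p,\qquad
k^2|B_a|^{1/p'}\|G(x,\cdot)\|_{L^p(\partial\Omega)}^2\le\nu_p .
\end{equation}
By Minkowski's inequality we may take the norm in $(x_1,x_2)$ inside the integral
(\ref{Kj}). The second bound in (\ref{holder}) then yields
\[
\|K_jf_1\otimes\cdots\otimes f_j\|\le\frac{\nu_p}{|B_a|^{1/p'}}
\int_{B_a^j}|f_1(y_1)|\prod_{i=2}^jk^2|G(y_{i-1},y_i)f_i(y_i)|\,dy .
\]
Integrate in the order $y_j,\dots,y_1$, using H\"older's inequality each time.
The variable $y_i$ contributes at most $\mu_p\|f_i\|$ for $i\ge2$, and $y_1$
contributes at most $|B_a|^{1/p'}\|f_1\|$. Therefore
$\|K_j\|\le\nu_p\mu_p^{j-1}$. Since $\nu_pR=1-\mu_pR$, summing a geometric series
puts this bound in the form we need.

\begin{lemma}\label{forward}
The operators $K_j$ satisfy $\displaystyle\sum_{j\ge1}\|K_j\|R^j\le1$.
\end{lemma}

Suppose now that $\|\eta\|<R$. By (\ref{holder}), the integral operator in
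(\ref{LS}) has norm at most $\mu_p\|\eta\|<1$ on $L^\infty(B_a)$. The iteration
therefore converges uniformly on $B_a$, and (\ref{born}) holds pointwise. Because
$\|\eta\|^j\le R^{j-1}\|\eta\|$, Lemma~\ref{forward} also gives convergence in
norm.

\begin{proposition}\label{bornprop}
If $\|\eta\|<R$, then the Born series converges to $\phi$ in $Y$, and
$\|\phi\|\le\|\eta\|/R$.
\end{proposition}

\section{Inverse Scattering Series}

Let $\K_1:Y\to X$ be a bounded linear operator. In applications it is a
regularized pseudoinverse of $K_1$, but we do not need this. The inverse
scattering series is
\begin{equation}\label{inverse}
\sum_{j\ge1}\K_j\phi^{\otimes j},\qquad \K_j=H_j\,\K_1^{\otimes j},
\end{equation}
where $H_1=I$ and, for $j\ge2$,
\begin{equation}\label{Hj}
H_j=-\sum_{m=1}^{j-1}\ \sum_{i_1+\cdots+i_m=j}
\K_m(K_{i_1}\otimes\cdots\otimes K_{i_m}),
\end{equation}
the indices $i_1,\dots,i_m$ being positive. This is the recursion of~\cite{MS};
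we have only given a name to its first factor. By induction, each $H_j$ is a
bounded $j$-linear map on $X$.

Put
\[
q=\|\K_1\|/R=(\mu_p+\nu_p)\|\K_1\|,\qquad S_N=\sum_{j=1}^N\|H_j\|R^j ,
\]
and suppose that $q<1$. Take norms in (\ref{Hj}), multiply by
$R^j=R^{i_1}\cdots R^{i_m}$, and sum over $2\le j\le N$. Dropping the restriction
on $i_1+\cdots+i_m$ only adds nonnegative terms, so
\begin{equation}\label{key}
\begin{aligned}
S_N&\le R+\sum_{m=1}^{N-1}\|\K_m\|\Big(\sum_{i\ge1}\|K_i\|R^i\Big)^m\\
&\le R+\sum_{m=1}^{N-1}\|H_m\|(qR)^m\ \le\ R+qS_N .
\end{aligned}
\end{equation}
The second step uses Lemma~\ref{forward} and $\|\K_m\|\le\|H_m\|\|\K_1\|^m$, and
the third uses $q^m\le q$. As $S_N$ is finite, we may solve for it and let
$N\to\infty$.

\begin{lemma}\label{sum}
If $q<1$, then $\displaystyle\sum_{j\ge1}\|H_j\|R^j\le\frac{R}{1-q}$.
\end{lemma}

Theorems 3.1--3.3 of~\cite{MS} follow from this lemma. We keep their numbering.

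\begin{theorem}[Convergence]\label{convergence}
Let $2\le p\le\infty$, $\|\K_1\|<1/(\mu_p+\nu_p)$ and
$\|\K_1\phi\|\le1/(\mu_p+\nu_p)$. Then the series (\ref{inverse}) converges
absolutely in $L^p(B_a)$. For every $N\ge0$, its sum $\tilde\eta$ satisfies
\begin{equation}\label{tail}
\Big\|\tilde\eta-\sum_{j=1}^N\K_j\phi^{\otimes j}\Big\|
\le C\big((\mu_p+\nu_p)\|\K_1\phi\|\big)^{N+1},\qquad C=\frac R{1-q}.
\end{equation}
\end{theorem}

\begin{proof}
Write $\|\K_1\phi\|=\theta R$, so that $\theta\le1$. Since
$\K_j\phi^{\otimes j}=H_j(\K_1\phi)^{\otimes j}$, Lemma~\ref{sum} gives
\[
\sum_{j>N}\|\K_j\phi^{\otimes j}\|\le\sum_{j>N}\|H_j\|R^j\theta^j
\le C\theta^{N+1}. \qedhere
\]
\end{proof}

\begin{remark}\label{compare}
The remainder bound stated in~\cite{MS} is a constant times
$\tau^{N+1}/(1-\tau)$, where $\tau=(\mu_p+\nu_p)\|\K_1\|\|\phi\|$. It is
meaningful only for $\tau<1$, and it then follows from (\ref{tail}) because
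$\theta\le\tau$. As required there, $C$ depends only on $\mu_p$, $\nu_p$ and
$\|\K_1\|$.
\end{remark}

The next result controls the effect of a change in the data.

\begin{theorem}[Stability]\label{stability}
Let $\|\K_1\|<1/(\mu_p+\nu_p)$, and suppose that $\|\K_1\phi_1\|$ and
$\|\K_1\phi_2\|$ are at most $\theta R$, where $\theta<1$. Then the corresponding
sums of (\ref{inverse}) satisfy
\[
\|\tilde\eta_1-\tilde\eta_2\|\le
\frac{\|\K_1\|}{(1-q)(1-\theta)}\,\|\phi_1-\phi_2\| .
\]
In particular, this holds with $\theta=q\max(\|\phi_1\|,\|\phi_2\|)$ whenever
that number is less than one.
\end{theorem}

\begin{proof}
Let $f_i=\K_1\phi_i$. Changing one argument at a time, as in~\cite{MS}, we find
\[
\|H_jf_1^{\otimes j}-H_jf_2^{\otimes j}\|
\le j\theta^{j-1}\|H_j\|R^{j-1}\|f_1-f_2\| .
\]
Now $j\theta^{j-1}\le1+\theta+\cdots+\theta^{j-1}\le1/(1-\theta)$. Sum over $j$
and apply Lemma~\ref{sum}.
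\end{proof}

It remains to compare the series with the absorption that produced the data.

\begin{theorem}[Approximation error]\label{error}
Let $\|\K_1\|$ and $\|\eta\|$ be less than $1/(\mu_p+\nu_p)$, and let $\phi$ be
the scattering data of $\eta$. Then $\|\K_1\phi\|<1/(\mu_p+\nu_p)$ and, with $C$
as in (\ref{tail}),
\[
\Big\|\eta-\sum_{j=1}^N\K_j\phi^{\otimes j}\Big\|
\le\frac{\|(I-\K_1K_1)\eta\|}{(1-q)^2}
+C\big((\mu_p+\nu_p)\|\K_1\phi\|\big)^{N+1}.
\]
The first term on the right also bounds $\|\eta-\tilde\eta\|$.
\end{theorem}

\begin{proof}
Proposition~\ref{bornprop} gives $\|\K_1\phi\|\le q\|\eta\|<R$. Hence
(\ref{tail}) applies, and for $N=0$ it gives $\|\tilde\eta\|\le q\|\eta\|/(1-q)$.
By Lemma~\ref{forward} we have $\|\K_1K_1\|\le q$, so that
$\|(I-\K_1K_1)\eta\|\ge(1-q)\|\eta\|$. Therefore
\[
\|\eta-\tilde\eta\|\le\frac{\|\eta\|}{1-q}
\le\frac{\|(I-\K_1K_1)\eta\|}{(1-q)^2}.
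\]
Adding (\ref{tail}) completes the proof.
\end{proof}

\begin{remark}
The last term in Theorem~\ref{error} is at most $C\tau^N/(1-\tau)$ when $\tau<1$,
which is the form given in~\cite{MS}. The further hypotheses made there, on
$\|\K_1\phi\|$ and $\|\K_1K_1\eta\|$, hold automatically. Moreover, our constants
do not depend on $\|\eta\|$.
\end{remark}

\section{Scalar Waves and a Related Series}

Section~3 uses the forward problem only through (\ref{born}) and
Lemma~\ref{forward}. The three theorems thus hold for any Born series between real
or complex Banach spaces with $\|K_j\|\le\nu\mu^{j-1}$, which is the setting
of~\cite{BG}. In particular, they hold for propagating scalar waves. In that case
$G(x,y)=e^{ik|x-y|}/(4\pi|x-y|)$, the operators $K_j$ are given by (\ref{Kj}) up
to sign, and the estimates of Section~2 apply as written.

The series of Hoskins and Schotland~\cite{HS} is $\sum_j\psi_j$, where
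$\psi_1=\K_1\phi$ and
\[
\psi_j=-\sum_{m=2}^j\ \sum_{i_1+\cdots+i_m=j}
\K_1K_m\,\psi_{i_1}\otimes\cdots\otimes\psi_{i_m},\qquad j\ge2 .
\]
In general it differs from (\ref{inverse}). For instance, if $X=Y=\mathbb{R}$,
$K_1=K_2=1$, $K_3=0$ and $\K_1=c$, then $\psi_3=2c^5\phi^3$, whereas
$\K_3\phi^{\otimes3}=2c^6\phi^3$. Its convergence can also be proved by summing
over the orders, without Bloch radii. Here the argument is the standard majorant
estimate for an inverse series (compare~\cite{B}).

\begin{proposition}\label{other}
Suppose that $\|K_j\|\le\nu\mu^{j-1}$ for all $j$, where $\mu>0$ and
$b=\nu\|\K_1\|>0$. If $\|\K_1\phi\|\le1/(2\mu(1+2b))$, then $\sum_j\psi_j$
converges absolutely.
\end{proposition}

\begin{proof}
Let $t=1/(\mu(1+2b))$ and $T_N=\sum_{j=1}^N\|\psi_j\|$, so that $T_1\le t/2$. If
$T_{N-1}\le t$, then summing the recursion as in (\ref{key}) gives
\[
T_N\le\frac t2+b\sum_{m\ge2}\mu^{m-1}T_{N-1}^m
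\le\frac t2+\frac{b\mu t^2}{1-\mu t}=t .
\]
By induction, $T_N\le t$ for all $N$.
\end{proof}

The radius obtained in~\cite{HS} is $(\sqrt{16D^2+1}-4D)/(2\mu)$, where
$D=\max(2,b)$. This is less than $1/(16D\mu)$, while the radius in
Proposition~\ref{other} is at least $1/(5D\mu)$.

\section{Discussion}

The proof explains why the same number $R=1/(\mu_p+\nu_p)$ occurs in both
hypotheses of Theorem~\ref{convergence}. It is the radius at which the majorant
$\sum_j\nu_p\mu_p^{j-1}R^j$ of the Born series equals one. The condition
$\|\K_1\|<R$ then ensures that the forward map followed by $\K_1$ sends the ball
of radius $R$ into the smaller ball of radius $qR$.

We have not weakened this condition, and it is restrictive. It forces
$\|\K_1K_1\|<1$, so no nonzero $\eta$ satisfies $\K_1K_1\eta=\eta$. Consequently
the exact recovery on a subspace described in~\cite[Remark~3.3]{MS} cannot be
deduced from the error estimate, either in its original form or in ours. For a
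weakly regularized $\K_1$, the series of~\cite{HS} remains available, and
Proposition~\ref{other} gives its convergence for small data.

\end{document}
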